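\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1 \rangle}

\begin{document}

\title[A short proof of quasi-invariance for FNLS]
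{A short proof of the quasi-invariance of Gaussian measures for one-dimensional fractional nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forlano and Seong proved that the Gaussian measure with covariance $(1-\dx^2)^{-s}$ is quasi-invariant under the periodic cubic Schr\"odinger equation with dispersion $(-\dx^2)^\al$ whenever $\al\ge 1$ and $s>\frac12$. They also proved a local-in-time statement for $\frac12<\al<1$ and $s>\frac32-\al$. We obtain both theorems from one short argument. After a single normal form correction, we leave the cubic term unexpanded and estimate it in physical space. This costs two factors of the $L^\infty$-norm, which is exactly what Gaussian tails allow. Space-time estimates play no role beyond the construction of the flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

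This paper concerns the cubic fractional nonlinear Schr\"odinger equation (FNLS) on $\T=\R/(2\pi\Z)$:
\begin{equation}\label{FNLS}
\begin{cases}
i\dt u+(-\dx^2)^\al u=\ld |u|^2u,\\
u|_{t=0}=\phi.
\end{cases}
\end{equation}
Here $\al>\frac12$, $\ld\in\R$, and $(-\dx^2)^\al$ has symbol $|n|^{2\al}$. The choices $\al=1$ and $\al=2$ give the usual cubic NLS and the fourth order NLS. We draw the initial data from the law $\mu_s$ of the random series
\begin{equation}\label{series}
\phi^\omega(x)=\sum_{n\in\Z}\frac{g_n(\omega)}{\jb{n}^s}e^{inx},
\qquad \jb{n}=(1+n^2)^{\frac12},
\end{equation}
where the $g_n$ are independent standard complex Gaussians with $\mathbb E|g_n|^2=1$.\footnote{Since $\ld$ is arbitrary, multiplying $u$ by a constant covers every other normalization of the variance.} We regard $\mu_s$ as a Borel probability measure on $H^\s(\T)$, where $\s=s-\frac12-\eps$ and $\eps>0$ is small.

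We first recall the well-posedness theory, due to \cite{Bou, OTz, FT} for $\al\geq1$ and to \cite{Cho, DET} for $\al<1$; see \cite[Proposition 1.1]{FT}. If $\al\ge1$, then \eqref{FNLS} is globally well-posed in $H^\s(\T)$ for $\s\ge0$. If $\frac12<\al<1$, it is locally well-posed in $H^\s(\T)$ for $\s\geq\frac{1-\al}2$, with an existence time depending only on $\|\phi\|_{H^\s}$. Let $I_t$ be the closed interval with endpoints $0$ and $t$. We write $\D_t\subset H^\s(\T)$ for the open set of data whose solution exists on $I_t$, and $\Phi_t:\D_t\to H^\s(\T)$ for the continuous flow map. Thus $\D_t=H^\s(\T)$ when $\al\ge1$.

Our purpose is to give a simple proof of the two main theorems of Forlano and Seong \cite[Theorems 1.1 and 1.2]{FS}. The first treats strong dispersion.

\begin{theorem}\label{THM:1}
Suppose that $\al\ge1$ and $s>\frac12$. Then $(\Phi_t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous for all $t\in\R$.
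\end{theorem}

The second treats weak dispersion. We state it on the whole lifespan of the solutions.

\begin{theorem}\label{THM:2}
Suppose that $\frac12<\al<1$ and $s>\frac32-\al$, and let $\eps>0$ be sufficiently small. If $A\subset H^\s(\T)$ is $\mu_s$-null and $t\in \R$, then $\Phi_t^{-1}(A)$ and $\Phi_t(A\cap\D_t)$ are $\mu_s$-null. In particular, given $R>0$, there is $T>0$ such that $\Phi_t(A)$ is defined and
\[
(\Phi_t)_*\mu_s(A)=\mu_s(\Phi_t(A))=0
\]
whenever $|t|\le T$ and $A$ is a $\mu_s$-null subset of $\{\|\phi\|_{H^\s}<R\}$.
\end{theorem}

The two theorems together cover the range
\begin{equation}\label{range}
\al>\tfrac12,\qquad s>\tfrac12,\qquad s+\al>\tfrac32,
\end{equation}
and we treat all of this range at once.

The study of quasi-invariance for Hamiltonian PDEs began with Tzvetkov \cite{Tz}. For $\al=2$, Oh and Tzvetkov \cite{OTz} reached $s>\frac34$ using a modified energy. Oh, Sosoe and Tzvetkov \cite{OST} then reached $s>\frac12$ using infinitely many normal form reductions. For general $\al\ge1$, Forlano and Trenberth \cite{FT} obtained $s>\max(\frac23,\frac{11}6-\al)$ from energy estimates at a fixed time. To close the remaining gap, Forlano and Seong \cite{FS} turned to the method of Debussche and Tsutsumi \cite{DT}, in which one bounds the time integral that appears in the density. Their proof of Theorem \ref{THM:1} rests on a case-by-case analysis of a six-linear form in Fourier restriction spaces and on the Bou\'e--Dupuis variational formula. Their proof of Theorem \ref{THM:2} needs a second case analysis, based on bilinear Strichartz estimates. Both analyses are carried out for $s\le1$, larger $s$ being covered by \cite{FT}. For $\al>1$, Forlano and Tolomeo \cite{FTo} later treated some $s\le\frac12$ for the renormalized equation.

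\subsection{An energy estimate at a fixed time}

We show that a fixed-time estimate already gives the full range \eqref{range}. There is a quadrilinear form $\Lambda$, bounded on $H^\s(\T)$, such that the modified energy $\EE(u)=\|u\|_{H^s}^2-\frac\ld2\Lambda(u,u,u,u)$ has no quartic term in its time derivative. That derivative is a sum of four terms such as $\Lambda(|u|^2u,u,u,u)$. The usual next step is to expand them as sums over six frequencies. We instead keep $|u|^2u$ as a single function and use the product estimate $\||u|^2u\|_{H^\s}\les\|u\|_{L^\infty}^2\|u\|_{H^\s}$. This gives
\begin{equation}\label{key}
\Big|\frac{d}{dt}\EE(u)\Big|\les\|u\|_{L^\infty}^2\|u\|_{H^\s}^4.
\end{equation}
The well-posedness theory controls the $H^\s$-norm. For $s\le 1$ it does not control the $L^\infty$-norm, but this is not needed. Indeed, $\|u\|_{L^\infty}^2$ has an exponential moment under $\mu_s$ for every $s>\frac12$, and that suffices for a Gronwall argument on the measure of a transported set.

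\begin{remark}
The general scheme is not new. The differential inequality for transported sets, modelled on Yudovich's argument, is due to Tzvetkov \cite{Tz}, and the role of exponential integrability goes back to Cruzeiro \cite{Cru}. The restriction to a ball in $H^\s$ comes from Planchon, Tzvetkov and Visciglia \cite{PTV}. Gunaratnam, Oh, Tzvetkov and Weber \cite{GOTW} combined these two ideas for the wave equation, placing two factors in a H\"older--Besov norm. Tolomeo and Visciglia \cite{TV} give an abstract version, with a passage to the limit by Fatou's lemma similar to ours. The normal form correction is that of \cite{OTz, FT}, and the bound \eqref{ratio} on its multiplier is in \cite{FS}; we include a different proof.

The closest earlier argument is that of Forlano and Trenberth \cite{FT}, who applied the scheme of \cite{GOTW} to \eqref{FNLS} with a Fourier--Lebesgue norm where we use $L^\infty$. Such a norm sees only the moduli of the Fourier coefficients. For $\frac12<s\le1$, however, the series \eqref{series} is bounded only because of cancellation: almost surely, it does not converge absolutely. Our contribution is the estimate \eqref{key}, which retains this cancellation.
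\end{remark}

\begin{remark}
In addition to Theorems \ref{THM:1} and \ref{THM:2}, Forlano and Seong give a formula for the Radon--Nikodym derivative when $\al\geq1$ and show that it is locally bounded. We do not reprove these further statements. Our argument gives the quantitative bound \eqref{quant} instead.
\end{remark}

\subsection{Organization of the paper}

Section \ref{SEC:not} fixes notation and bounds the normal form multiplier. In Section \ref{SEC:main}, we deduce both theorems from the energy estimate and the exponential moment bound. These are proved in Sections \ref{SEC:energy} and \ref{SEC:exp}. For completeness, Appendix \ref{SEC:app} recalls the standard construction of the flow and the convergence of its Galerkin approximations.

\section{Notations and preliminary estimates}\label{SEC:not}

\subsection{Notations}

From now on, we assume \eqref{range}. We put
\[
\s=s-\tfrac12-\eps,\qquad \kappa=\al-\tfrac12-\eps,
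\]
with $\eps>0$ so small that
\begin{equation}\label{param}
\s>0,\qquad \kappa>0,\qquad \s+\kappa>\tfrac12.
\end{equation}
Then $\s-\kappa=s-\al$. Also $\s>1-\al$, so the well-posedness theory applies in $H^\s(\T)$. Constants may depend on $\al$, $s$, $\eps$ and $\ld$, but never on the truncation parameter $N$.

We give $\T$ the measure $\frac{dx}{2\pi}$ and set $\|u\|_{H^s}^2=\sum_n\jb{n}^{2s}|\ft u(n)|^2$. We write $B_R$ for the closed ball of radius $R$ about the origin in $H^\s(\T)$. Let $\pi_N$ be the projection onto the frequencies $|n|\le N$, and let $E_N$ be its range. The measure $\mu_{s,N}=(\pi_N)_*\mu_s$ on $E_N$ is given by
\[
d\mu_{s,N}=Z_N^{-1}e^{-\|u\|_{H^s}^2}\,du,
\]
where $du$ is Lebesgue measure on $E_N$.

\subsection{Preliminary estimates}

Let $\Gamma$ be the set of $\cj n=(n_1,n_2,n_3,n_4)\in\Z^4$ with $n_1-n_2+n_3-n_4=0$. For $\cj n\in\Gamma$, put $M=\max_j|n_j|$ and
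\begin{align*}
\Omega_\al(\cj n)&=|n_1|^{2\al}-|n_2|^{2\al}+|n_3|^{2\al}-|n_4|^{2\al},\\
\Psi_s(\cj n)&=\jb{n_1}^{2s}-\jb{n_2}^{2s}+\jb{n_3}^{2s}-\jb{n_4}^{2s}.
\end{align*}
We define $m=\Psi_s/\Omega_\al$ where $\Omega_\al\ne0$, and $m=0$ elsewhere.

\begin{lemma}\label{LEM:mult}
On $\Gamma$, we have $\Psi_s=m\,\Omega_\al$ and
\begin{equation}\label{ratio}
|m(\cj n)|\les\jb{M}^{2s-2\al}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=n_1-n_2$ and $q=n_3-n_2$. If $pq=0$, then $\Psi_s=\Omega_\al=0$. We therefore assume that $pq\ne0$, so that $M\geq1$. The affine function $\xi(y)=n_2+y_1p+y_2q$ takes the values $n_1,\dots,n_4$ at the corners of $[0,1]^2$, and hence $|\xi|\le M$ on this square. If $f'$ is locally absolutely continuous, then
\begin{equation}\label{DMVT}
f(n_1)-f(n_2)+f(n_3)-f(n_4)=-pq\int_{[0,1]^2}f''(\xi(y))\,dy.
\end{equation}

We claim that
\begin{equation}\label{avg}
\int_{[0,1]^2}|\xi(y)|^\gamma\,dy\sim_\gamma M^\gamma\qquad\text{for every }\gamma>-1.
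\end{equation}
Since $|\xi|\le M$, it is enough to show that $\{y\in[0,1]^2:|\xi(y)|\le\eta M\}$ has measure at most $8\eta$ for all $\eta>0$. If $\max(|p|,|q|)\ge\frac M4$, this follows by integrating first in the corresponding variable. Otherwise, $|\xi|\ge M-|p|-|q|>\frac M2$ on the whole square, and the bound is trivial.

Taking $f(x)=|x|^{2\al}$ in \eqref{DMVT} and using \eqref{avg}, we get $|\Omega_\al|\sim|pq|M^{2\al-2}>0$. Next, take $f(x)=\jb{x}^{2s}$, for which $|f''(x)|\les\jb{x}^{2s-2}\les |x|^{2s-2}+M^{2s-2}$ when $|x|\le M$. This gives $|\Psi_s|\les|pq|M^{2s-2}$, and the lemma follows.
\end{proof}

We also use the classical product estimate\footnote{See \cite[Lemma A.8]{Tao} for the line; the periodic case follows by inserting cutoff functions. For $0<\s<1$, it is immediate from the description of $H^\s$ by differences.}
\[
\|fg\|_{H^\s}\les\|f\|_{L^\infty}\|g\|_{H^\s}+\|f\|_{H^\s}\|g\|_{L^\infty},\qquad \s>0.
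\]
Applied twice, it yields
\begin{equation}\label{Moser}
\big\||u|^2u\big\|_{H^\s}\les\|u\|_{L^\infty}^2\|u\|_{H^\s}.
\end{equation}

\subsection{Truncated dynamics}

For $N\in\N$, consider the ordinary differential equation
\begin{equation}\label{TFNLS}
i\dt u+(-\dx^2)^\al u=\ld\pi_N(|u|^2u),\qquad u(t)\in E_N.
\end{equation}
It conserves the $L^2$-norm, so it has a global smooth flow $\Phi_{N,t}$ on $E_N$. It is Hamiltonian, so $\Phi_{N,t}$ preserves Lebesgue measure by Liouville's theorem. The only further fact we need about the dynamics is the following standard one, which is proved in Appendix \ref{SEC:app}.

\begin{lemma}\label{LEM:approx}
For each $t\in\R$ and each $\phi\in\D_t$,
\[
\lim_{N\to\infty}\ \sup_{t'\in I_t}\|\Phi_{N,t'}(\pi_N\phi)-\Phi_{t'}(\phi)\|_{H^\s}=0.
\]
\end{lemma}

\section{Proof of Theorems \ref{THM:1} and \ref{THM:2}}\label{SEC:main}

In this section, we take the next two lemmas for granted. Their proofs, in Sections \ref{SEC:energy} and \ref{SEC:exp}, do not depend on this section.

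\begin{lemma}[Energy estimate]\label{LEM:energy}
There is a real-valued functional $\EE$, smooth on each $E_N$, such that
\begin{equation}\label{E1}
\big|\EE(u)-\|u\|_{H^s}^2\big|\les\|u\|_{H^\s}^4\qquad\text{for all }u\in E_N,
\end{equation}
and such that every solution of \eqref{TFNLS} satisfies
\begin{equation}\label{E2}
\Big|\frac d{dt}\EE(u(t))\Big|\les\|u(t)\|_{L^\infty}^2\|u(t)\|_{H^\s}^4.
\end{equation}
\end{lemma}

\begin{lemma}[Exponential moment]\label{LEM:exp}
There is $c>0$ such that
\[
\sup_{N\in\N}\int_{E_N}e^{c\|u\|_{L^\infty}^2}\,d\mu_{s,N}(u)<\infty.
\]
\end{lemma}

\subsection{Transport by the truncated flow}

Fix $t\in\R$ and $R>0$. For a Borel set $A\subset H^\s(\T)$, define
\[
D_N(A)=\big\{\phi\in E_N:\ \Phi_{N,t}(\phi)\in A\ \text{ and }\ \Phi_{N,t'}(\phi)\in B_R\text{ for all }t'\in I_t\big\}.
\]

\begin{proposition}\label{PROP:trunc}
There are $C,\theta>0$, depending on $t$ and $R$ but not on $N$ or $A$, such that
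\[
\mu_{s,N}(D_N(A))\le C\,\mu_{s,N}(A\cap E_N)^\theta.
\]
\end{proposition}

\begin{proof}
We may assume that the bounded set $D=D_N(A)$ has positive Lebesgue measure. Define a measure on $B_R\cap E_N$ by $d\rho=Z_N^{-1}e^{-\EE(u)}du$. By \eqref{E1}, $\rho$ and $\mu_{s,N}$ are comparable on $B_R\cap E_N$, with constants depending only on $R$. Hence Lemma \ref{LEM:exp} gives $\int e^{c\|u\|_{L^\infty}^2}d\rho\le K$ for some $K=K(R)$.

For $t'\in I_t$, let $D_{t'}=\Phi_{N,t'}(D)\subset B_R$. By Liouville's theorem,
\[
h(t'):=\rho(D_{t'})=Z_N^{-1}\int_De^{-\EE(\Phi_{N,t'}(\phi))}\,d\phi.
\]
Thus $h$ is $C^1$ and $0<h\le K$. We differentiate under the integral, apply \eqref{E2}, and change variables back. Jensen's inequality for the probability measure $h^{-1}\rho|_{D_{t'}}$ then gives
\[
\frac{|h'|}{h}\le\frac Lh\int_{D_{t'}}c\|u\|_{L^\infty}^2\,d\rho
\le L\log\bigg(\frac1h\int_{D_{t'}}e^{c\|u\|_{L^\infty}^2}\,d\rho\bigg)
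\le L\log\frac Kh,
\]
where $L=L(R)$. In other words, $y=\log(K/h)\geq0$ satisfies $|y'|\le Ly$. By Gronwall's inequality, $y(0)\ge\theta y(t)$ with $\theta=e^{-L|t|}$. That is,
\[
\rho(D)\le K^{1-\theta}\rho(D_t)^\theta.
\]
Since $D_t\subset A\cap B_R\cap E_N$, the comparison between $\rho$ and $\mu_{s,N}$ finishes the proof.
\end{proof}

\subsection{Passage to the limit}

Consider the open set
\[
G_R=\Big\{\phi\in\D_t:\ \sup_{t'\in I_t}\|\Phi_{t'}(\phi)\|_{H^\s}<R\Big\}.
\]
We claim that, with the constants of Proposition \ref{PROP:trunc},
\begin{equation}\label{quant}
\mu_s\big(G_R\cap\Phi_t^{-1}(A)\big)\le C\mu_s(A)^\theta\qquad\text{for all Borel sets }A\subset H^\s(\T).
\end{equation}
As a function of $A$, the left-hand side is a finite Borel measure on a metric space. It is therefore inner regular with respect to closed sets, and we may assume that $A$ is closed.

Let $A_\dl$ be the closed $\dl$-neighborhood of $A$ in $H^\s(\T)$. If $\phi\in G_R\cap\Phi_t^{-1}(A)$, then $\pi_N\phi\in D_N(A_\dl)$ for all large $N$, by Lemma \ref{LEM:approx}. Fatou's lemma and Proposition \ref{PROP:trunc} give
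\begin{align*}
\mu_s\big(G_R\cap\Phi_t^{-1}(A)\big)
&\le\liminf_{N\to\infty}\mu_{s,N}(D_N(A_\dl))\\
&\le C\limsup_{N\to\infty}\mu_s\big(\{\phi:\pi_N\phi\in A_\dl\}\big)^\theta
\le C\mu_s(A_\dl)^\theta.
\end{align*}
The last step holds because $\pi_N\phi\to\phi$ in $H^\s(\T)$ and $A_\dl$ is closed. Letting $\dl\to0$ proves \eqref{quant}.

\begin{proof}[Proof of Theorems \ref{THM:1} and \ref{THM:2}]
Let $A$ be a $\mu_s$-null set, which we may take to be Borel. Since $\D_t=\bigcup_{R\in\N}G_R$, the bound \eqref{quant} shows that $\Phi_t^{-1}(A)$ is null for every $t\in \R$. Replacing $t$ by $-t$, we see that $\Phi_t(A\cap\D_t)=\Phi_{-t}^{-1}(A)$ is null as well.

When $\al\ge1$, the map $\Phi_t$ is a homeomorphism of $H^\s(\T)$. Hence $A$ is null if and only if $\Phi_t^{-1}(A)$ is null, which is Theorem \ref{THM:1}. When $\frac12<\al<1$, we have proved the first assertion of Theorem \ref{THM:2}. The second follows on taking $T$ to be the local existence time for data in $B_R$.
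\end{proof}

\section{The energy estimate}\label{SEC:energy}

For trigonometric polynomials $f_1,\dots,f_4$, set
\[
\Lambda(f_1,f_2,f_3,f_4)=\sum_{\cj n\in\Gamma}m(\cj n)\,\ft f_1(n_1)\,\cj{\ft f_2(n_2)}\,\ft f_3(n_3)\,\cj{\ft f_4(n_4)}.
\]

\begin{lemma}\label{LEM:quad}
We have $|\Lambda(f_1,f_2,f_3,f_4)|\les\prod_{j=1}^4\|f_j\|_{H^\s}$.
\end{lemma}

\begin{proof}
We take absolute values. The bound \eqref{ratio} is symmetric in the four frequencies and the signs in the definition of $\Gamma$ will play no role. So it suffices to treat the part of the sum where $|n_1|$ and $|n_2|$ are the two largest frequencies. On $\Gamma$, both are then at least $\frac M3$. Since $\s,\kappa>0$, Lemma \ref{LEM:mult} gives
\[
|m(\cj n)|\les\jb{M}^{2\s-2\kappa}\les\jb{n_1}^\s\jb{n_2}^\s\jb{n_3}^{-\kappa}\jb{n_4}^{-\kappa}.
\]
For fixed $n_3$ and $n_4$, we apply the Cauchy--Schwarz inequality to the remaining one-parameter sum. This bounds the contribution by
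\[
\|f_1\|_{H^\s}\|f_2\|_{H^\s}\prod_{j=3}^4\sum_{n\in\Z}\jb{n}^{-\kappa}|\ft f_j(n)|.
\]
Finally, $\sum_n\jb{n}^{-\kappa}|\ft f_j(n)|\les\|f_j\|_{H^\s}$ because $\s+\kappa>\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:energy}]
Define
\[
\EE(u)=\|u\|_{H^s}^2-\frac\ld2\Lambda(u,u,u,u),
\]
and write $U(\cj n)=\ft u(n_1)\cj{\ft u(n_2)}\ft u(n_3)\cj{\ft u(n_4)}$. The substitution $\cj n\mapsto(n_2,n_1,n_4,n_3)$ preserves $\Gamma$ and $m$, and it conjugates $U$. Thus $\EE$ is real-valued. The bound \eqref{E1} follows from Lemma \ref{LEM:quad}.

Now let $u$ solve \eqref{TFNLS}. Then
\[
\dt\ft u(n)=i|n|^{2\al}\ft u(n)+\ft F(n),\qquad F=-i\ld\pi_N(|u|^2u).
\]
Using the substitution above, and then $\cj n\mapsto(n_3,n_4,n_1,n_2)$, which fixes $U$, we find
\begin{align*}
\frac d{dt}\|u\|_{H^s}^2
&=-i\ld\sum_\Gamma\jb{n_4}^{2s}\big(U-\cj U\big)\\
&=i\ld\sum_\Gamma\big(\jb{n_3}^{2s}-\jb{n_4}^{2s}\big)U
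=\frac{i\ld}2\sum_\Gamma\Psi_sU.
\end{align*}
The linear part of the equation contributes $i\sum_\Gamma m\,\Omega_\al U=i\sum_\Gamma\Psi_sU$ to the time derivative of $\Lambda(u,u,u,u)$. The quartic terms therefore cancel, and
\[
\frac d{dt}\EE(u)=-\frac\ld2\Big(\Lambda(F,u,u,u)+\Lambda(u,F,u,u)+\Lambda(u,u,F,u)+\Lambda(u,u,u,F)\Big).
\]
By Lemma \ref{LEM:quad}, the boundedness of $\pi_N$ on $H^\s(\T)$, and \eqref{Moser}, we conclude that
\[
\Big|\frac d{dt}\EE(u)\Big|\les\|F\|_{H^\s}\|u\|_{H^\s}^3\les\|u\|_{L^\infty}^2\|u\|_{H^\s}^4.\qedhere
\]
\end{proof}

\section{Uniform exponential integrability}\label{SEC:exp}

Lemma \ref{LEM:exp} is a case of Fernique's theorem. We give the usual direct proof.

\begin{proof}[Proof of Lemma \ref{LEM:exp}]
Fix $k_0\in\N$ with $2k_0\s>1$. By Sobolev embedding and H\"older's inequality, there is $C_0$ such that $\|u\|_{L^\infty}^2\le C_0\|\jb{\dx}^\s u\|_{L^{2k}}^2$ for all $k\ge k_0$. Under $\mu_{s,N}$ and for fixed $x$, the variable $\jb{\dx}^\s u(x)$ is a centered complex Gaussian with variance at most $V=\sum_n\jb{n}^{-1-2\eps}<\infty$. By Fubini's theorem,
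\[
\int\|u\|_{L^\infty}^{2k}\,d\mu_{s,N}\le k!\,(C_0V)^k\qquad\text{for all integers }k\ge k_0.
\]
The moments with $k<k_0$ are then bounded by H\"older's inequality. It remains to sum the exponential series with $c=(2C_0V)^{-1}$.
\end{proof}

\appendix

\section{Construction and approximation of the flow}\label{SEC:app}

Nothing in this appendix is new. It is the contraction argument of \cite{Bou, Cho, DET, FT} that defines $\Phi_t$, written so as to include \eqref{TFNLS}. Let $S(t)=e^{it(-\dx^2)^\al}$ and
\[
\|u\|_{X^{\s,b}}=\big\|\jb{n}^\s\jb{\tau-|n|^{2\al}}^b\,\ft u(\tau,n)\big\|_{L^2_\tau\ell^2_n}.
\]
Let $X_T^{\s,b}$ be the space of restrictions to $[-T,T]$. Fix $b\in(\frac12,\frac35)$. For $T\le1$, we have $X^{\s,b}_T\subset C([-T,T];H^\s(\T))$ and the linear estimates
\begin{equation}\label{lin}
\|S(t)\psi\|_{X_T^{\s,b}}\les\|\psi\|_{H^\s},\qquad
\bigg\|\int_0^tS(t-t')F(t')\,dt'\bigg\|_{X_T^{\s,b}}\les T^{\frac35-b}\|F\|_{X_T^{\s,-\frac25}};
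\end{equation}
see \cite[Lemma 2.1]{GTV} and \cite[Section 2.6]{Tao}.

\begin{lemma}\label{LEM:tri}
We have $\|u_1\cj{u_2}u_3\|_{X^{\s,-\frac25}}\les\prod_{j=1}^3\|u_j\|_{X^{\s,\frac25}}$.
\end{lemma}

\begin{proof}
We may assume that the Fourier transforms are nonnegative. By duality and the inequality $\jb{n_1-n_2+n_3}^\s\les\sum_j\jb{n_j}^\s$, the claim follows from two applications of
\[
\|u\cj v\|_{L^2_{t,x}}=\|uv\|_{L^2_{t,x}}\les\|u\|_{X^{0,\frac25}}\|v\|_{X^{\s,\frac25}}.
\]
By the Cauchy--Schwarz inequality and the bound $\jb{\cdot}^{-\frac45}*\jb{\cdot}^{-\frac45}\les\jb{\cdot}^{-\frac35}$, this in turn follows from
\begin{equation}\label{count}
\sup_{\tau,n}\sum_{k\in\Z}\jb{k}^{-2\s}\jb{\tau-g(k)}^{-\frac35}<\infty,\qquad g(k)=|k|^{2\al}+|n-k|^{2\al}.
\end{equation}
Let $\beta=\max(0,1-\al)$, so that $\beta<2\s$. By \eqref{DMVT} and \eqref{avg}, the second differences of $g$ are $\ges K^{-2\beta}$ for $|k|\le K$. On each of the at most two ranges of $|k|\le K$ where $g$ is monotone, its values at points a distance $d$ apart thus differ by $\ges K^{-2\beta}d(d-1)$. It follows that
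\[
\#\{|k|\le K:|\tau-g(k)|\le L\}\les K^\beta L^{\frac12}\qquad\text{for }K,L\geq1.
\]
Summing over dyadic $K$ and $L$ gives \eqref{count}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:approx}]
Choose $R>\sup_{t'\in I_t}\|\Phi_{t'}(\phi)\|_{H^\s}$, and let $\pi_\infty$ be the identity. By \eqref{lin} and Lemma \ref{LEM:tri}, there is $T=T(R)>0$ such that, for all $N\in\N\cup\{\infty\}$ and $\psi\in B_R$, the map
\[
\mathcal T_{N,\psi}(v)(t)=S(t)\psi-i\ld\pi_N\int_0^tS(t-t')(|v|^2v)(t')\,dt'
\]
is a $\frac12$-contraction on one and the same ball of $X_T^{\s,b}$. Its fixed point solves \eqref{FNLS} if $N=\infty$, and solves \eqref{TFNLS} if $N<\infty$ and $\psi\in E_N$.

Suppose that $\|\psi\|_{H^\s}<R$ and that $\psi_N\in E_N$ converges to $\psi$ in $H^\s(\T)$. For large $N$, let $u_N$ and $u$ be the fixed points of $\mathcal T_{N,\psi_N}$ and $\mathcal T_{\infty,\psi}$. Since $\mathcal T_{N,\psi_N}(u)=\pi_Nu+S(t)(\psi_N-\pi_N\psi)$, the contraction property gives
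\[
\|u_N-u\|_{X_T^{\s,b}}\le2\|\mathcal T_{N,\psi_N}(u)-u\|_{X_T^{\s,b}}
\les\|\pi_Nu-u\|_{X_T^{\s,b}}+\|\psi_N-\pi_N\psi\|_{H^\s}\longrightarrow0.
\]
In particular, $u_N\to u$ in $C([-T,T];H^\s(\T))$. Starting from $\psi=\phi$ and $\psi_N=\pi_N\phi$, finitely many such steps cover $I_t$.
\end{proof}

\end{document}
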